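\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Leb}{\mathcal{L}^1}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\aplim}{aplim}

\begin{document}
\title[Lusin Approximation in Carnot Groups]{The $C^m$ Lusin Approximation Problem for Horizontal Curves in Carnot Groups}
\author{Claude}
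\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce approximate Pansu differentiability of order $m$, a pointwise condition that is necessary for a horizontal curve in a Carnot group to agree with $C^m$ horizontal curves outside sets of small measure. For every $m$ we characterize the Carnot groups in which it is also sufficient. Once $m$ is at least the step times the dimension, the answer is independent of $m$ and is given by an algebraic criterion. As applications, we obtain the $C^m$ Lusin approximation theorem in the groups of unipotent matrices of every size, and an explicit classification in step three for all $m\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure the regularity of a map is to ask whether it becomes smooth after a change on a set of small measure. For curves in Euclidean space there is a complete answer. By a theorem of Liu and Tai \cite{LT94}, a measurable curve agrees with $C^m$ curves outside sets of arbitrarily small measure if and only if it is $m$ times approximately differentiable almost everywhere. This paper treats the same problem for horizontal curves in an arbitrary Carnot group, where the approximating curves must also be horizontal. A curve admitting such approximations is said to have the $m$-Lusin property.

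For $m=1$, every horizontal curve has this property in the Heisenberg groups \cite{S16}, in groups of step two \cite{LS16}, and in the pliable groups of Juillet and Sigalotti \cite{JS17}; see also \cite{SS18, SZ25}. This is false in the Engel group \cite{S16} and in free groups of step at least three \cite{SZ26a, SZ26b}. Much less is known for $m\geq 2$. Capolli, Pinamonti and Speight \cite{CPS21} proved that a horizontal curve in the first Heisenberg group has the $m$-Lusin property if its velocity is $m-1$ times $L^1$ differentiable almost everywhere. They also showed that the Euclidean hypothesis does not suffice. Their proof, and its $C^{m,\omega}$ and $C^\infty$ variants \cite{PSZ23}, rest on Whitney extension theorems specific to that group \cite{PSZ19}. A $C^m$ extension theorem is also available in free groups of step two \cite{Shi23}. Two questions remain: what replaces the condition of Liu and Tai in a general Carnot group, and in which groups does their theorem then hold?

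Our starting point is that for $m\geq 2$ the usual dilations do not measure the error in a Taylor expansion correctly. We attach to each $m$-jet of a horizontal curve its own dilations. These contract the group to a tangent group that depends on the jet. They lead to a notion of approximate Pansu differentiability of order $m$ (Definition \ref{defdiff}) and to a notion of pliable jet (Definition \ref{defpliable}). In every Carnot group, differentiability in this sense almost everywhere is necessary for the $m$-Lusin property, and it follows from the $L^1$ hypothesis of \cite{CPS21} (Lemma \ref{necessary}).

Our first main result, Theorem \ref{thm1}, says that in every Carnot group this necessary condition is sufficient wherever the jets of the curve are pliable.

Our second main result, Theorem \ref{thm2}, shows that pliability is exactly what is needed. \emph{For every Carnot group and every $m$, the $m$-Lusin property is equivalent to approximate Pansu differentiability of order $m$ almost everywhere if and only if the group is $m$-pliable.} Here $m$-pliable means that every $C^m$ horizontal curve has a pliable jet at almost every time.

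Our third main result, Theorem \ref{thm3}, makes the answer algebraic. We define a barrier to be a covector for which an explicit polynomial is nonnegative (Definition \ref{defbarrier}). \emph{If the group has step $s$ and dimension $n$, and $m\geq sn$, then it is $m$-pliable if and only if no analytic horizontal arc carries a barrier at every point. This condition does not depend on $m$.} The absence of such arcs is sufficient for every $m$. It follows that the theorem of \cite{CPS21} holds, in a sharp form, in groups of arbitrarily large step (Corollary \ref{cor1}). In step three the classification for all $m\geq 2$ reduces to the sign of a quadratic form (Corollary \ref{cor2}).

We note two limits of these results. For $m<sn$ we do not prove in general that the algebraic condition is necessary. Also, for $m\geq 2$ the counterexamples of Theorem \ref{thm2} satisfy our necessary condition, but we do not claim that they satisfy the stronger $L^1$ hypothesis.

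Several ideas come from earlier work. Pliability for $m=1$ is due to \cite{JS17}, and Lemma \ref{inverse} parallels the comparison of pliability with the strong pliability of \cite{SS18} made in \cite{JSS26}. Our counterexample follows the strategy of inserting short detours used in \cite{S16, CPS21, SZ26a}. The tangent groups are a form of the nilpotent approximation familiar in control theory, and rescaling time and amplitude at different rates goes back at least to Sussmann \cite{Sus87}. The adjoint orbit of the drift, which appears in our barriers, is also central in \cite{Agr23}.

Section \ref{Prelim} contains the definitions and Section \ref{Facts} their basic properties. The three main results are proved in Sections \ref{Sec1}, \ref{Sec2} and \ref{Sec3}.

\section{Preliminaries}\label{Prelim}

\subsection{Carnot Groups and Horizontal Curves}

Fix an integer $m\geq 1$ and a Carnot group $\bbG$. Its Lie algebra is $\fg=V_1\oplus\cdots\oplus V_s$, where $[V_1,V_i]=V_{i+1}$ and $V_{s+1}=0$. We write $V=V_1$ and $n=\dim\fg$, and fix an inner product on $\fg$.

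Every simply connected nilpotent Lie group is identified with its Lie algebra by the exponential map. Thus the identity is $0$, the product $xy$ is given by the Baker--Campbell--Hausdorff formula, and conjugation by $x$ is $\Ad_x$. The projection $\pi\colon\bbG\to V$ is a homomorphism.

The \emph{control} of an absolutely continuous curve $z$ is $\partial z:=z^{-1}\dot z$. For two such curves,
\begin{equation}\label{quotient}
\partial(\gamma\Gamma^{-1})=\Ad_{\Gamma}(\partial\gamma-\partial\Gamma).
\end{equation}
A curve $\gamma$ in $\bbG$ is \emph{horizontal} if it is absolutely continuous and $\partial\gamma\in V$ almost everywhere. In that case $\partial\gamma=(\pi\gamma)'$, and $\gamma$ is $C^m$ exactly when its control is $C^{m-1}$.

\begin{remark}\label{continuity}
In a nilpotent group, the solution of $\partial z=w$, $z(0)=0$ is a finite sum of iterated integrals of brackets of $w$. Hence $z(1)$ is a polynomial in $w\in L^1$ and in the structure constants, and is uniformly continuous on bounded sets. In particular, $|x_1\cdots x_k|\leq C\sum|x_i|$ whenever $\sum |x_i|\leq 1$. Here $C$ depends only on the dimension and a bound for the structure constants. We use these facts freely.
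\end{remark}

\begin{definition}
A horizontal curve $\gamma\colon[0,1]\to\bbG$ has the \emph{$m$-Lusin property} if for each $\varepsilon>0$ some $C^m$ horizontal curve $\widetilde\gamma\colon[0,1]\to\bbG$ satisfies $\Leb(\{\widetilde\gamma\neq\gamma\})<\varepsilon$.
\end{definition}

A map $c$ into $V$ is \emph{$m$ times approximately differentiable} at $t$ if there is a polynomial $P$ of degree at most $m$ with $\aplim_{r\to0}|r|^{-m}|c(t+r)-P(r)|=0$.

\begin{theorem}[Liu and Tai \cite{LT94}]\label{LiuTai}
Let $c\colon[0,1]\to V$ be measurable and $m$ times approximately differentiable at almost every point of a measurable set $S$. For each $\varepsilon>0$ there is $\widetilde c\in C^m(\bbR,V)$ with $\Leb(\{t\in S:\widetilde c(t)\neq c(t)\})<\varepsilon$.
\end{theorem}

\subsection{Jets and Their Tangent Groups}

A \emph{jet} is an element $\xi=(u_0,\dots,u_{m-1})$ of $V^m$. The jet of a $C^{m-1}$ control $u$ at $t$ is $Ju(t):=(u(t),\dots,u^{(m-1)}(t))$. Let $P_\xi(t)=\sum u_jt^j/j!$, and let $\Gamma_\xi$ be the curve with control $P_\xi$ and $\Gamma_\xi(0)=0$. For $Y\in V$ and $j\geq0$ put
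\[D_jY:=\frac{d^j}{dt^j}\Big|_{t=0}\Ad_{\Gamma_\xi(t)}Y.\]
Thus $D_0Y=Y$ and $D_1Y=[u_0,Y]$. The maps $D_j$ are polynomial in $\xi$ and vanish for large $j$.

An iterated bracket of $d$ vectors $D_{j_1}X_1,\dots,D_{j_d}X_d$, with $X_i\in V$, has \emph{type} $(d,q)$, where $q=j_1+\dots+j_d$. Its \emph{weight} is $md+q$. Let $F_w=F_w(\xi)$ be the span of the brackets of weight at most $w$. Then
\[F_{m-1}=0,\qquad F_m=V,\qquad F_{sm}=\fg,\qquad [F_w,F_{w'}]\subset F_{w+w'}.\]

\begin{definition}
The \emph{tangent group} of $\xi$ is the group of the graded Lie algebra $\fn_\xi=\bigoplus_w F_w/F_{w-1}$. For $Y\in V$, we write $Y_j$ for the class of $D_jY$ in $F_{m+j}/F_{m+j-1}$, and we set $A_\xi(\tau)Y=\sum_j\tau^jY_j/j!$.
\end{definition}

Identify $F_w/F_{w-1}$ with the orthogonal complement of $F_{w-1}$ in $F_w$. For $r\neq0$, let $\delta_r=\delta_r^\xi$ multiply this subspace by $r^w$. Let $\bbG_{\xi,r}$ be $\fg$ with the bracket $\delta_{1/r}[\delta_rx,\delta_ry]$, so that $\delta_{1/r}\colon\bbG\to\bbG_{\xi,r}$ is an isomorphism. Put
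\[A_{\xi,r}(\tau):=r^m\delta_{1/r}\Ad_{\Gamma_\xi(r\tau)}|_V.\]
Both the bracket and $A_{\xi,r}$ are polynomial in $r$. At $r=0$ they become the bracket of $\fn_\xi$ and the map $A_\xi$. For $v\in L^1([0,1],V)$ and $r\in\bbR$, define
\[E_{\xi,r}(v):=z(1),\quad\text{where } z(0)=0 \text{ and } \partial z=A_{\xi,r}(\tau)v(\tau)\text{ in }\bbG_{\xi,r}.\]
We write $E_\xi=E_{\xi,0}$.

A \emph{stratum} is a set of jets obtained by fixing all the numbers $\dim F_w$. There are finitely many strata and they are semialgebraic. On a stratum the spaces $F_w$ vary continuously. Hence the bracket of $\bbG_{\xi,r}$ and the maps $A_{\xi,r}$ and $E_{\xi,r}$ are continuous in $(\xi,r)$ there, including at $r=0$.

\subsection{Approximate Pansu Differentiability and Pliability}

For a curve $\gamma$ and a jet $\xi$, define the rescaled Taylor remainder
\[\Delta_\xi\gamma(t,r):=\delta^\xi_{1/r}\big(\gamma(t)^{-1}\gamma(t+r)\Gamma_\xi(r)^{-1}\big).\]
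If $\gamma$ is horizontal, then \eqref{quotient} gives, for $r$ of either sign,
\begin{equation}\label{key}
\Delta_\xi\gamma(t,r)=E_{\xi,r}(h),\qquad h(\tau)=r^{1-m}\big(\partial\gamma(t+r\tau)-P_\xi(r\tau)\big).
\end{equation}

\begin{definition}\label{defdiff}
The curve $\gamma$ is \emph{approximately Pansu differentiable of order $m$} at $t$, with jet $\xi$, if $\aplim_{r\to0}\Delta_\xi\gamma(t,r)=0$.
\end{definition}

All weights are at least $m$. Applying $\pi$ therefore shows that $\pi\gamma$ is then $m$ times approximately differentiable at $t$, with polynomial $\pi\gamma(t)+\int_0^rP_\xi$. In particular the jet is unique.

In an abelian group Definition \ref{defdiff} is the condition of Liu and Tai. For $m=1$ it is the approximate form of Pansu differentiability. In the Heisenberg group the vertical direction has weight $m+1$ if $u_0\neq0$ and weight $2m$ if $\xi=0$, in agreement with the area and velocity condition of \cite{PSZ19}.

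It is convenient to define pliability in a slightly more general setting. A \emph{model system} is a finite dimensional graded Lie algebra $\fn=\bigoplus_{w\geq m}\fn_w$, together with linear maps $V\to\fn_{m+j}$, $Y\mapsto Y_j$, whose images generate $\fn$. It has maps $A(\tau)$ and $E$, defined as for $\fn_\xi$. Let $\|v\|=\max_{j<m}\sup|v^{(j)}|$. For $0<\varepsilon\leq\infty$, put
\[R^\varepsilon:=\text{closure of }\{E(v):v\in C_c^\infty((0,1),V),\ \|v\|<\varepsilon\}.\]
For the system $\fn_\xi$ we write $R^\varepsilon(\xi)$.

\begin{definition}\label{defpliable}
A jet $\xi$ is \emph{pliable} if $0$ is an interior point of $R^\varepsilon(\xi)$ for every $\varepsilon>0$. The group $\bbG$ is \emph{$m$-pliable} if, for every $u\in C^{m-1}([0,1],V)$, the jet $Ju(t)$ is pliable for almost every $t$.
\end{definition}

For $m=1$ the tangent group is $\bbG$ itself, and by Lemma \ref{inverse} below we recover the pliability of \cite{JS17}.

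\section{Facts about Pansu Derivatives and Endpoint Maps}\label{Facts}

We first compare Definition \ref{defdiff} with the other regularity conditions.

\begin{lemma}\label{necessary}
Let $\gamma\colon[0,1]\to\bbG$ be horizontal.
\begin{enumerate}
\item Suppose $\partial\gamma$ is $m-1$ times $L^1$ differentiable at $t$, that is,
\[\int_{-r}^r|\partial\gamma(t+\sigma)-P_\xi(\sigma)|\,d\sigma=o(r^m)\]
for some jet $\xi$. Then $\Delta_\xi\gamma(t,r)\to0$ as $r\to0$.
\item If $\gamma$ has the $m$-Lusin property, then it is approximately Pansu differentiable of order $m$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the function $h$ of \eqref{key} tends to $0$ in $L^1$. In (2), almost every $t$ belongs to, and is a density point of, the set where $\gamma$ agrees with some $C^m$ horizontal curve. Apply (1) to that curve.
\end{proof}

The next lemma shows that the tangent group can be computed from any curve with the given jet.

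\begin{lemma}\label{blowup}
Let $\Gamma$ have a $C^{m-1}$ control $u$ with values in $V$, and put
\[\Theta_{a,r}:=\delta^{Ju(a)}_{1/r}\Ad_{\Gamma(a)^{-1}}\colon\bbG\to\bbG_{Ju(a),r}.\]
\begin{enumerate}
\item If $r\to0$ and $a\to a_0$ with $Ju(a)$ in the stratum of $Ju(a_0)$, then
\[r^m\Theta_{a,r}\Ad_{\Gamma(a+r\tau)}|_V\to A_{Ju(a_0)}(\tau)\quad\text{uniformly for }\tau\in[0,1].\]
\item If $u$ is $C^\infty$, then the $j$th derivative of $t\mapsto\Ad_{\Gamma(a)^{-1}\Gamma(t)}Y$ at $a$ belongs to $F_{m+j}(Ju(a))$ and has class $Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=Ju(a)$. By Taylor's theorem, $h(\tau)=r^{1-m}(u(a+r\tau)-P_\xi(r\tau))$ tends to $0$ uniformly. Hence so does
\[y(\tau):=\delta_{1/r}\big(\Gamma(a)^{-1}\Gamma(a+r\tau)\Gamma_\xi(r\tau)^{-1}\big)=E_{\xi,r}(h1_{[0,\tau]}).\]
The map in (1) equals $\Ad_{y(\tau)}A_{\xi,r}(\tau)$, with $\Ad$ taken in $\bbG_{\xi,r}$. This proves (1).

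Now take $a=a_0$ and $\tau=1$. We find that the component of weight $m+i$ of $\Ad_{\Gamma(a)^{-1}\Gamma(a+r)}Y$ is $r^iY_i/i!+o(r^i)$ for every $i\geq0$. Comparing Taylor coefficients gives (2).
\end{proof}

The remaining two lemmas concern an arbitrary model system. The first uses the classical argument of Krener \cite{Kre74}.

\begin{lemma}\label{access}
Let $\fn$ be a model system of dimension $N$, let $I\subset(0,1)$ be an open interval, and let $\eta>0$.
\begin{enumerate}
\item The products of $2N$ factors $A(\tau_i)X_i$, with $\tau_i\in I$, $X_i\in V$ and $|X_i|<\eta$, cover a neighborhood of $0$.
\item There is a finite dimensional space $L\subset C_c^\infty(I,V)$ such that $E|_L$ is a submersion at points arbitrarily close to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau_1<\dots<\tau_k$ in $I$, let
\[\Phi_k(X_1,\dots,X_k)=(A(\tau_1)X_1)\cdots(A(\tau_k)X_k).\]
Suppose the maximal rank of $\Phi_k$ is less than $N$. A small neighborhood of a point of maximal rank is mapped onto a submanifold $M$ of positive codimension. The left invariant fields $A(\tau)X$ with $\tau\in I$ and $\tau>\tau_k$ generate $\fn$, so one of them is not everywhere tangent to $M$. Taking its $\tau$ as $\tau_{k+1}$ increases the maximal rank.

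We can therefore arrange that $\Phi_N$ has rank $N$ somewhere. Being polynomial, it has rank $N$ at points $X^0$ arbitrarily close to $0$. The products $\Phi_N(X)\Phi_N(X^0)^{-1}$ with $X$ near $X^0$ give (1).

Let $\psi_i\geq0$ be smooth functions of integral one whose supports shrink to $\tau_i$. The polynomial maps $X\mapsto E(\sum\psi_iX_i)$ have bounded degree and converge to $\Phi_N$. So one of them has rank $N$ somewhere, and hence at points arbitrarily close to $0$. This gives (2).
\end{proof}

\begin{lemma}\label{inverse}
Let $0<\varepsilon\leq\infty$, and suppose that $0$ is an interior point of $R^\varepsilon$. Then there is a continuous map $x\mapsto v_x$, from a closed ball centered at $0$ in $\fn$ to a finite dimensional subspace of $C_c^\infty((0,1),V)$, such that $\|v_x\|<\varepsilon$ and $E(v_x)=x$.
\end{lemma}

\begin{proof}
For $v\in C_c^\infty((0,1),V)$ put $\widehat v(\tau)=2^{1-m}v(2\tau)$. This function is supported in $(0,1/2)$ and $\|\widehat v\|\leq\|v\|$. The dilations of $\fn$ satisfy $\delta_cA(\tau)=c^mA(c\tau)$, so $E(\widehat v)=\delta_{1/2}E(v)$.

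Apply Lemma \ref{access}(2) with $I=(1/2,1)$. It gives an open set $O\subset\fn$ and a continuous right inverse $y\mapsto w_y\in L$ of $E$ on $O$, with $\|w_y\|<\varepsilon$. We may take $O$ so close to $0$ that $O^{-1}\subset\delta_{1/2}R^\varepsilon$. Since $O^{-1}$ is open, it contains some $E(\widehat v)$ with $\|v\|<\varepsilon$. Finally $E(\widehat v+w_y)=E(\widehat v)y$, so we may take $v_x=\widehat v+w_y$ with $y=E(\widehat v)^{-1}x$.
\end{proof}

We will combine Lemma \ref{inverse} with the following consequence of Brouwer's fixed point theorem. If a continuous map on a closed ball of radius $2\eta$ moves every point by at most $\eta$, then its image contains the concentric ball of radius $\eta$.

\section{$C^m$ Horizontal Lusin Approximation for Curves with Pliable Jets}\label{Sec1}

Our first main theorem makes no assumption on the Carnot group.

\begin{theorem}\label{thm1}
Let $\gamma\colon[0,1]\to\bbG$ be horizontal and let $S\subset[0,1]$ be measurable. Suppose that at almost every point of $S$ the curve $\gamma$ is approximately Pansu differentiable of order $m$ with a pliable jet. Then for each $\kappa>0$ there is a $C^m$ horizontal curve $\widetilde\gamma\colon[0,1]\to\bbG$ such that
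\[\Leb(\{t\in S:\widetilde\gamma(t)\neq\gamma(t)\})<\kappa.\]
\end{theorem}

\begin{proof}
\emph{Choice of a compact set.} Extend $\gamma$ by constants outside $[0,1]$. By Theorem \ref{LiuTai}, there is $c\in C^m(\bbR,V)$ equal to $\pi\gamma$ on $S$ outside a set of measure less than $\kappa/2$. Let $u=c'$. At almost every $t\in S$ with $c(t)=\pi\gamma(t)$, the jet of $\gamma$ is $Ju(t)$. Write $\Delta(t,r)=\Delta_{Ju(t)}\gamma(t,r)$. At these points the Borel functions
\[\omega_k(t):=2^k\int_{|r|<2^{-k}}\min(1,|\Delta(t,r)|)\,dr\]
tend to $0$. By Egorov's theorem there is a compact set $K\subset S\cap(0,1)$, with $\Leb(S\setminus K)<\kappa$, such that:
\begin{enumerate}
\item $c=\pi\gamma$ on $K$, and $Ju(t)$ is pliable for every $t\in K$;
\item $K$ is a finite union of compact sets, each mapped by $Ju$ into one stratum;
\item $\omega_k\to0$ uniformly on $K$.
\end{enumerate}
We may assume $K\neq\varnothing$. Call the bounded components of $\bbR\setminus K$ gaps.

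Let $(a,b)$ be a gap, with $2^{-k-1}\leq b-a<2^{-k}$. The average over $t\in(a,b)$ of
\[\min(1,|\Delta(a,t-a)|)+\min(1,|\Delta(b,t-b)|)\]
is at most $2\omega_k(a)+2\omega_k(b)$. So we can choose $t_{ab}\in(a,b)$ in each gap such that
\begin{equation}\label{midpoint}
\Delta(a,t_{ab}-a)\to0\quad\text{and}\quad\Delta(b,t_{ab}-b)\to0\qquad\text{as }b-a\to0.
\end{equation}

\emph{Filling the gaps.} We claim that for each $\varepsilon>0$ there is $\eta>0$ with the following property. If $\xi\in Ju(K)$ and $|r|,\|h\|_{L^1},|x|<\eta$, then the equation
\begin{equation}\label{solve}
E_{\xi,r}(h+v)=x
\end{equation}
has a solution $v\in C_c^\infty((0,1),V)$ with $\|v\|<\varepsilon$.

Indeed, fix $\xi_0\in Ju(K)$ and let $y\mapsto v_y$ be given by Lemma \ref{inverse} for $\fn_{\xi_0}$. The map $y\mapsto E_{\xi,r}(h+v_y)$ tends uniformly to the identity as $(\xi,r,h)\to(\xi_0,0,0)$ with $\xi$ in the stratum of $\xi_0$. Brouwer's theorem then solves \eqref{solve} for such parameters. The claim follows from (2) by compactness.

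Given a gap, take
\[\xi=Ju(a),\quad r=t_{ab}-a,\quad x=\Delta(a,r),\quad h(\tau)=r^{1-m}(u(a+r\tau)-P_\xi(r\tau)).\]
By \eqref{midpoint} and Taylor's theorem, $r$, $x$ and $h$ tend to $0$ with $b-a$. Hence, in all but finitely many gaps, we can solve \eqref{solve} in such a way that $\|v\|\to0$ as $b-a\to0$. By \eqref{key}, the control
\[u(t)+r^{m-1}v((t-a)/r)\]
joins $\gamma(a)$ to $\gamma(t_{ab})$ on $[a,t_{ab}]$. The same argument at $b$, with $r=t_{ab}-b<0$, joins $\gamma(t_{ab})$ to $\gamma(b)$. We obtain a $C^{m-1}$ function $\phi_{ab}$, compactly supported in $(a,b)$, such that $u+\phi_{ab}$ joins $\gamma(a)$ to $\gamma(b)$. Moreover $\|\phi_{ab}\|\to0$ as $b-a\to0$.

In the finitely many remaining gaps such a function also exists, without a bound on its norm. To see this, first cut $u$ off so that it vanishes on a middle interval. Every element of $\bbG$ is a finite product of elements of $V$, so any required displacement is produced by a smooth control supported in that interval.

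\emph{Conclusion.} The $\phi_{ab}$ have disjoint supports and norms tending to $0$. Hence $\widetilde u=u+\sum\phi_{ab}$ is $C^{m-1}$. Let $\widetilde\gamma$ have control $\widetilde u$ and agree with $\gamma$ at $\min K$.

Replacing $\partial\gamma$ by $\widetilde u$ in finitely many gaps does not change the curve on $K$. Since $\partial\gamma=u=\widetilde u$ almost everywhere on $K$, the controls so obtained converge to $\widetilde u$ in $L^1([\min K,\max K])$ as the gaps are exhausted. Therefore $\widetilde\gamma=\gamma$ on $K$.
\end{proof}

\section{Failure of Lusin Approximation without Pliability}\label{Sec2}

Our second main theorem identifies the groups in which the theorem of Liu and Tai holds.

\begin{theorem}\label{thm2}
For every Carnot group $\bbG$ and every $m\geq1$, the following are equivalent.
\begin{enumerate}
\item $\bbG$ is $m$-pliable.
\item A horizontal curve $\gamma\colon[0,1]\to\bbG$ has the $m$-Lusin property if and only if it is approximately Pansu differentiable of order $m$ almost everywhere.
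\end{enumerate}
If they hold, every horizontal curve whose control is $m-1$ times $L^1$ differentiable almost everywhere has the $m$-Lusin property.

If they fail, there are a Lipschitz horizontal curve $\gamma$, approximately Pansu differentiable of order $m$ almost everywhere, and a set $K'$ of positive measure such that each $C^m$ horizontal curve agrees with $\gamma$ only on a null subset of $K'$.
\end{theorem}

By Theorem \ref{thm1} and Lemma \ref{necessary}, it remains to construct $\gamma$ and $K'$ when $\bbG$ is not $m$-pliable. Fix $u\in C^{m-1}([0,1],V)$ whose jets are not almost all pliable, and let $\Gamma$ have control $u$.

For fixed $x$ and $\varepsilon$, the condition $x\notin R^\varepsilon(\xi)$ is relatively open in each stratum. So the jets for which $0$ is not interior to $R^\varepsilon(\xi)$ form a Borel set. We may therefore fix $\varepsilon>0$ and a compact set $K\subset(0,1)$ of positive measure such that $Ju(K)$ lies in one stratum and
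\begin{equation}\label{bad}
0\text{ is not an interior point of }R^\varepsilon(Ju(a))\text{ for any }a\in K.
\end{equation}

\subsection{Construction of the Curve}

A \emph{detour} in a closed interval $W$, called its \emph{window}, is a list of $2n$ pairs $(t_i,X_i)\in W\times V$. Its \emph{size} is $\sum|X_i|$ and its \emph{value} is
\[g=(\Ad_{\Gamma(t_1)}X_1)\cdots(\Ad_{\Gamma(t_{2n})}X_{2n}).\]
A detour determines a horizontal path from $\Gamma(\min W)$ to $g\Gamma(\max W)$. Follow $\Gamma$ to the parameter $t_1$, and then follow a straight segment to $\Gamma(t_1)X_1=(\Ad_{\Gamma(t_1)}X_1)\Gamma(t_1)$. Move forwards or backwards along this left translate of $\Gamma$ to the parameter $t_2$, and continue in the same way.

We parametrize the $4n+1$ pieces affinely on equal subintervals of $W$. The path is piecewise $C^m$. If every $|X_i|\leq\Leb(W)$, its control is bounded by $(4n+1)(1+\sup|u|)$.

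For $a\in K$ and $0<r<1-\max K$, let $Q(a,r)\subset\bbG$ be the closure of the set of points $y(a+r)$, where
\[y(a)=0,\qquad\partial y(t)=r^{m-1}\Ad_{\Gamma(t)}v((t-a)/r),\]
and $v\in C_c^\infty((0,1),V)$ satisfies $\|v\|<\varepsilon$. By mollification, allowing compactly supported $v$ of class $C^{m-1}$ gives the same set.

\begin{lemma}\label{detour}
Let $0<\eta<1/4$. For all sufficiently small $r>0$ and all $a\in K$, there is a detour with window $[a+r/2-\eta r,\,a+r/2+\eta r]$ and with $|X_i|\leq(\eta r)^m$ whose value is not in $Q(a,r)$.
\end{lemma}

\begin{proof}
Fix $a_0\in K$ and let $\xi=Ju(a_0)$. By \eqref{bad} and Lemma \ref{access}(1), some product $x$ of $2n$ factors $A_\xi(\tau_i)X_i$, with $|\tau_i-1/2|<\eta$ and $|X_i|<\eta^m$, lies outside $R^\varepsilon(\xi)$. Let $g$ be the value of the detour $(a+r\tau_i,r^mX_i)$.

Let $(a,r)\to(a_0,0)$ with $a\in K$. By Lemma \ref{blowup}(1) and Remark \ref{continuity}, we have $\Theta_{a,r}g\to x$, while $\Theta_{a,r}Q(a,r)\to R^\varepsilon(\xi)$ in Hausdorff distance. Hence $g\notin Q(a,r)$ for $(a,r)$ near $(a_0,0)$. Compactness of $K$ finishes the proof.
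\end{proof}

We choose detours in stages $k=1,2,\dots$, together with positive numbers $\eta_k,r_k,\kappa_k$. At stage $k$, first choose $\eta_k$ with
\[\eta_k<4^{-k}\Leb(K),\qquad 2n\eta_k\leq2^{-k}\kappa_j\quad\text{for }j<k.\]
Next choose $r_k$ small enough for Lemma \ref{detour} with $\eta=\eta_k$, and such that $r_k<\eta_j^{1/2}r_j$ for $j<k$.

Working from left to right, cover $K$ by disjoint intervals $[a,a+r_k)$ with $a\in K$. There are at most $1/r_k$ of them. Keep those whose closure meets no window of an earlier stage. In each kept interval choose a detour by Lemma \ref{detour}. As there are finitely many, there is a compact neighborhood $U_k$ of $0$ such that
\begin{equation}\label{miss}
U_k\,g\,U_k\cap Q(a,r_k)=\varnothing
\end{equation}
for each kept interval and the value $g$ of its detour. Finally choose $\kappa_k$ so that every product of values of detours of total size at most $\kappa_k$ lies in $U_k$.

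The detours of stage $k$ have total size at most $2n\eta_k$. Hence all the detours of stages after $k$ have total size at most $\kappa_k$. The windows are disjoint, and their union $\mathcal W$ has measure at most $\sum2\eta_k<\Leb(K)$. Thus $K':=K\setminus\mathcal W$ has positive measure.

Let $\gamma$ start at $\Gamma(0)$ and have control $u$ outside $\mathcal W$. In each window give it the control of the corresponding path. This control is bounded, so $\gamma$ is Lipschitz.

Put $z=\gamma\Gamma^{-1}$. If $t<t'$ lie outside $\mathcal W$, then $z(t)^{-1}z(t')$ is the ordered product of the values of the detours between $t$ and $t'$. This is clear if only finitely many stages are used. In general the product is understood as the limit over the stages, which exists because the controls converge in $L^1$.

\subsection{Differentiability of the Curve}

Call $t\in(0,1)\setminus\mathcal W$ \emph{good} if, for all large $k$, its distance from the windows of stage $k$ is at least $\eta_k^{1/2}r_k$. The points violating this at stage $k$ have measure at most $4\eta_k^{1/2}$. By the Borel--Cantelli lemma, almost every point outside $\mathcal W$ is good.

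\begin{proposition}
The curve $\gamma$ is approximately Pansu differentiable of order $m$ almost everywhere.
\end{proposition}

\begin{proof}
In each window $\gamma$ is piecewise $C^m$, so it suffices to consider a good point $t$. Let $r$ be small. If a window of stage $k$ meets $[t-|r|,t+|r|]$, then $\eta_k^{1/2}r_k\leq|r|$. Also $k\geq k(r)$, where $k(r)\to\infty$ as $r\to0$. The number of such windows of stage $k$ is at most
\[2|r|/r_k+2\leq4|r|/(\eta_k^{1/2}r_k).\]
Their total length is therefore at most $8\eta_k^{1/2}|r|$, and their detours have total size at most $8n\eta_k^{1/2}|r|^m$. Summing over $k\geq k(r)$, we see that $\mathcal W$ has density zero at $t$, and that the detours between $t$ and $t+r$ have total size $o(|r|^m)$.

Let $\xi=Ju(t)$. In the group $\bbG_{\xi,r}$ we have
\[\Delta_\xi\gamma(t,r)=\Theta_{t,r}\big(z(t)^{-1}z(t+r)\big)\,\Delta_\xi\Gamma(t,r).\]
The second factor tends to $0$ by Lemma \ref{necessary}. If $t+r\notin\mathcal W$, the first factor is a limit of products of the elements $\pm\Theta_{t,r}\Ad_{\Gamma(t_i)}X_i$ coming from these detours. Each has norm at most $C|X_i|/|r|^m$ by Lemma \ref{blowup}(1). So the first factor also tends to $0$.
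\end{proof}

\subsection{No $C^m$ Horizontal Approximation}

Suppose that a $C^m$ horizontal curve $\widetilde\gamma$ agrees with $\gamma$ on a set $S\subset K'$ of positive measure. The $C^{m-1}$ function $\phi=\partial\widetilde\gamma-u$ vanishes almost everywhere on $S$. After removing a null set, we may assume that every point of $S$ is good and is a density point of $S$. Then $\phi$ and its first $m-1$ derivatives vanish on $S$.

Fix $t\in S$, and let $[a,a+r_k)$ be the interval of stage $k$ containing $t$. Since $t$ is good and $r_k<\eta_j^{1/2}r_j$ for $j<k$, this interval was kept if $k$ is large. Let $g$ be the value of its detour. For large $k$ there are also points
\[a'\in S\cap(a,a+r_k/4),\qquad b'\in S\cap(a+3r_k/4,a+r_k).\]
Between them lie this detour and otherwise only detours of later stages. Hence
\[z(a')^{-1}z(b')\in U_k\,g\,U_k.\]

On the other hand, $\widetilde\gamma\Gamma^{-1}$ agrees with $z$ at $a'$ and $b'$, and has control $\Ad_\Gamma\phi$ by \eqref{quotient}. The function
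\[v(\tau)=r_k^{1-m}(\phi1_{[a',b']})(a+r_k\tau)\]
is $C^{m-1}$ and compactly supported in $(0,1)$. By Taylor's theorem at $a'$, we have $\|v\|\leq\sup_{[a',b']}|\phi^{(m-1)}|$, which is less than $\varepsilon$ for large $k$. Therefore $z(a')^{-1}z(b')\in Q(a,r_k)$. This contradicts \eqref{miss} and completes the proof of Theorem \ref{thm2}. \qed

\section{An Algebraic Criterion for Pliability}\label{Sec3}

We first decide controllability for model systems that are homogeneous in amplitude as well as in time. We then reduce tangent groups to this case.

\subsection{Barriers and Controllability}

A \emph{drift algebra} is a finite dimensional bigraded Lie algebra $\fb=\bigoplus_{d\geq1,\,q\geq0}\fb_{d,q}$, together with a derivation $T$, such that $T\fb_{d,q}\subset\fb_{d,q+1}$ and the spaces $T^j\fb_{1,0}$ generate $\fb$. In this subsection $V$ denotes $\fb_{1,0}$.

A drift algebra is a model system, with weights $md+q$, with $Y_j=T^jY$, and with $A(\tau)=e^{\tau T}|_V$. We call it \emph{controllable} if $R^\infty=\fb$.

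\begin{definition}\label{defbarrier}
Let $\mu$ be a linear functional on a component $\fb_{d,q}$, extended by zero to the others. Let $\fk$ be the sum of the components $\fb_{d',q'}$ with $q'/d'\leq q/d$. We call $\mu$ a \emph{barrier} if it vanishes on $[\fk,\fk]$ and the polynomial
\[\varphi_\mu(x):=\sum_{l\geq0}\frac{\mu(\ad_x^l\,Tx)}{(l+1)!},\qquad x\in\fk,\]
is nonnegative and not identically zero.
\end{definition}

\begin{proposition}\label{control}
A drift algebra without a barrier is controllable. If there is a barrier, then $0$ is not an interior point of $R^\infty$.
\end{proposition}

\begin{proof}
\emph{A function attached to $\mu$.} Let $\mu\neq0$ be a functional on $\fb_{d,q}$ that vanishes on $[\fk,\fk]$ and on $V$. Put $\theta=q/d$. Write $\fb=\fb_-\oplus\fb_0\oplus\fb_+$ according to the sign of $q'-\theta d'$, so that $\fk=\fb_-\oplus\fb_0$.

Form the nilpotent algebra $\widehat\fb=\bbR T\oplus\fb$, with $[T,x]=Tx$, and set $\mu(T)=0$. For clarity we write $\exp(tT)$ for the group element $tT$. The algebra $\widehat\fb$ is graded by $d'+q'$, with $T$ of degree one, and is the direct sum of the graded subalgebras $\fp=\bbR T\oplus\fb_+$ and $\fk$. Multiplication $\fp\times\fk\to\widehat\fb$ is a local diffeomorphism at $0$ and commutes with dilations, so it is a diffeomorphism. The same holds for $\fb_+\times\fb_0\times\fb_-\to\fb$.

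Define $f(pk)=-\mu(k)$ for $p\in\fp$ and $k\in\fk$. As $\mu$ is a homomorphism on $\fk$, we have $f(pgk)=f(g)-\mu(k)$ for every $g$. Viewing $X\in\widehat\fb$ as a left invariant vector field, we deduce that $Xf(pk)=-\mu(\Ad_kX)$. Hence
\begin{equation}\label{calibration}
Yf=0\quad\text{for }Y\in V,\qquad Tf(pk)=\varphi_\mu(k).
\end{equation}

Suppose $\mu$ is a barrier. Then $q\geq1$ because $\varphi_\mu\not\equiv0$, so $\mu$ vanishes on $V$ and $f$ is defined. If $\partial z=e^{\tau T}v$, then $z(\tau)\exp(\tau T)$ has control $T+v$. By \eqref{calibration}, $f(z\exp T)\geq0$ for all $z\in R^\infty$. This fails for $z=e^Tk$ whenever $k\in\fb_{d,q}$ and $\mu(k)>0$. Such points come arbitrarily close to $0$, which proves the second assertion.

\smallskip

\emph{Reduction to the last component.} We prove the first assertion by induction on the dimension. Suppose $\fb\neq0$ has no barrier. Let $Z=\fb_{d,q}$ be the nonzero component with $(d,q)$ lexicographically largest. It is central and $TZ=0$. If $Z=V$, then $\fb=V$ is controllable, so assume $Z\neq V$. A barrier of $\fb/Z$ would pull back to a barrier of $\fb$. Thus $\fb/Z$ is controllable by induction. Define $\theta$, $\fb_\pm$, $\fb_0$ and $\fk$ using this pair $(d,q)$.

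For $t>0$, let $R_t$ be the closure of the set of points $z(t)$, where $z(0)=0$, $\partial z=e^{\tau T}v$ and $v\in L^1$. These sets increase with $t$, and
\[R_1=R^\infty,\qquad R_t\,(e^{tT}R_{t'})\subset R_{t+t'}.\]
For $a,\rho>0$, let $\delta_{a,\rho}$ multiply $\fb_{d',q'}$ by $a^{d'}\rho^{q'}$. Rescaling controls shows that $\delta_{a,\rho}R_t=R_{\rho t}$. The map $\Lambda_\rho:=\delta_{\rho^{-\theta},\rho}$ fixes $\fb_0$, and hence $Z$, pointwise.

By Lemma \ref{inverse} for $\fb/Z$, some bounded subset of $R_1$ projects onto a neighborhood of $0$ in $\fb/Z$. Applying the maps $\delta_{a,1}$, we find for each $x\in\fb$ an element $c(x)\in Z$ such that
\begin{equation}\label{lift}
x+c(x)\in R_1,\qquad c(x)\to0\text{ as }x\to0.
\end{equation}

\smallskip

\emph{Points reached in arbitrarily short time.} The set $M=\bigcap_{t>0}R_t$ is a closed semigroup, invariant under all the maps $\delta_{a,\rho}$. We claim that it contains every component $\fb_{d',q'}$ of $\fk$ other than $Z$. Let $x$ lie in such a component.

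If $x\in\fb_-$, then $\Lambda_\rho^{-1}x\to0$ as $\rho\to0$. By \eqref{lift}, $x+c(\Lambda_\rho^{-1}x)\in R_\rho$, and so $x\in M$.

If $x\in\fb_0$, then $d'<d$. The point $x+c(x)\in R_1$ is fixed by every $\Lambda_\rho$, so it lies in $M$. Apply $\delta_{a,1}$ with $a=j^{-1/d'}$ and take the $j$th power. This gives $x+j^{1-d/d'}c(x)\in M$. Letting $j\to\infty$ proves the claim.

Hence $M$ contains the bigraded subalgebra $\fh$ generated by these components, and $\fk=\fh+Z$. The set $C=M\cap Z$ is a closed convex cone, and $M\cap\fk=\fh+C$. If $C=Z$, then \eqref{lift} gives $R_2=\fb$, so $\fb$ is controllable by scaling.

\smallskip

\emph{Construction of a barrier.} Suppose instead that $C\neq Z$. Choose $\mu\neq0$ on $Z$ with $\mu\leq0$ on $C$. It vanishes on the subspace $\fh\cap Z$ of $C$. Its extension by zero therefore vanishes on $\fh$, which contains $V$ and $[\fk,\fk]$. In particular $\mu\leq0$ on $M\cap\fk$. Let $f$ be the function attached to $\mu$. We claim that
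\begin{equation}\label{positive}
f(z\exp(tT))\geq0\qquad\text{for all }z\in R_t.
\end{equation}

Write $e^{-tT}z=y_+y_0y_-$ with $y_\pm\in\fb_\pm$ and $y_0\in\fb_0$. The left side of \eqref{positive} equals $-\mu(y_0)$. Since $y_-^{-1}\in M$, we have $e^{tT}(y_+y_0)\in R_{2t}$. Applying $\Lambda_\rho$ gives
\[e^{\rho tT}\big((\Lambda_\rho y_+)\,y_0\big)\in R_{2\rho t}.\]
Letting $\rho\to0$, we obtain $y_0\in M$. This proves \eqref{positive}.

For $x\in\fh$ we have $f(x)=0$ and $x\in R_t$ for all $t>0$. Differentiating \eqref{positive} at $t=0$ gives $\varphi_\mu(x)\geq0$. Adding an element of $Z$ to $x$ does not change $\varphi_\mu$, so $\varphi_\mu\geq0$ on $\fk$. If $\varphi_\mu\equiv0$, then $f$ is constant by \eqref{calibration}, since $T$ and $V$ generate $\widehat\fb$. This is impossible because $\mu\neq0$. So $\mu$ is a barrier, contrary to our assumption.
\end{proof}

\subsection{Obstructed Jets}

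Given a jet $\xi$, let $F_w^d$ be the span of $F_{w-1}$ and the brackets of weight $w$ with at most $d$ entries. Define the bigraded Lie algebra
\[\fb_\xi=\bigoplus_{d,q}\fb_{d,q},\qquad\fb_{d,q}=F^d_{md+q}/F^{d-1}_{md+q}.\]
It is generated by the classes $Y_j\in\fb_{1,j}$, and $\fb_{1,0}=V$.

\begin{definition}
A jet $\xi$ is \emph{regular} if $\fb_\xi$ has a derivation $T$ with $TY_j=Y_{j+1}$ for all $Y$ and $j$. It is \emph{obstructed} if it is regular and the drift algebra $\fb_\xi$ has a barrier. An \emph{obstructed arc of order $m$} is a horizontal curve on an open interval whose control $u$ is analytic and has $Ju(t)$ obstructed for every $t$.
\end{definition}

These conditions on $\xi$ can be written as first order formulas over $\bbR$, by quantifying over bases adapted to the spaces $F_w^d$. By the Tarski--Seidenberg theorem, the obstructed jets form a semialgebraic set. We can now state our third main theorem.

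\begin{theorem}\label{thm3}
Let $\bbG$ be a Carnot group of step $s$ and dimension $n$.
\begin{enumerate}
\item For every $m\geq1$, if there is no obstructed arc of order $m$, then $\bbG$ is $m$-pliable.
\item For $m\geq sn$ the converse holds, and the existence of an obstructed arc of order $m$ does not depend on $m$.
\end{enumerate}
In particular, statement \textup{(2)} of Theorem \ref{thm2} holds either for all $m\geq sn$ or for none.
\end{theorem}

The proof uses three lemmas. Call $\xi$ \emph{split} if $\fn_\xi$ is the direct sum, over all types, of the spans of the brackets of the $Y_j$ of that type. In that case $\fn_\xi$ and $\fb_\xi$ are isomorphic model systems.

\begin{lemma}\label{compare}
A regular jet that is not obstructed is pliable. A split obstructed jet is not pliable.
\end{lemma}

\begin{proof}
The second assertion is immediate from Proposition \ref{control}. For the first, identify $\fb_\xi$ with $\fn_\xi$ as a vector space by taking orthogonal complements. Let $\alpha_a$ multiply $\fb_{d,q}$ by $a^d$. As $a\to0$, the bracket $\alpha_a^{-1}[\alpha_ax,\alpha_ay]$ formed from $\fn_\xi$ tends to that of $\fb_\xi$. Since $A_\xi$ takes values in $\bigoplus_q\fb_{1,q}$, the maps $v\mapsto\alpha_a^{-1}E_\xi(av)$ tend to the endpoint map of $\fb_\xi$, uniformly on bounded sets.

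By Proposition \ref{control} and Lemma \ref{inverse}, that endpoint map has a continuous right inverse $x\mapsto v_x$ on a closed ball. By Brouwer's theorem, for small $a$ the points $E_\xi(av_x)$ cover a neighborhood of $0$. As $\sup_x\|av_x\|\to0$, the jet is pliable.
\end{proof}

We use analytic cell decomposition in the following form; see \cite{BCR98}. Given a coordinate projection $p$, every semialgebraic set is a finite union of semialgebraic analytic submanifolds $\Sigma$ such that $p(\Sigma)$ is an analytic submanifold and $p\colon\Sigma\to p(\Sigma)$ is a submersion.

\begin{lemma}\label{analytic}
Let $S\subset V^m$ be semialgebraic and let $u\in C^{m-1}([0,1],V)$. For almost every $t$ with $Ju(t)\in S$, there is an analytic control $\widehat u$ near $t$ such that $J\widehat u(t)=Ju(t)$ and $J\widehat u$ takes values in $S$.
\end{lemma}

\begin{proof}
For $m=1$ take $\widehat u$ constant. For $m\geq2$ we use induction on $\dim S$, the empty set being trivial. Let $p(\xi)=(u_0,\dots,u_{m-2})$ and $\sigma(\xi)=(u_1,\dots,u_{m-1})$. Then $p\circ Ju$ is $C^1$, with derivative $\sigma\circ Ju$.

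We may assume that $S$ is a cell $\Sigma$ as above. At every nonisolated point $t$ of $\{Ju\in\Sigma\}$, the jet $Ju(t)$ lies in the semialgebraic set
\[\Sigma'=\{\xi\in\Sigma:\sigma(\xi)\text{ is tangent to }p(\Sigma)\text{ at }p(\xi)\}.\]
The points of $\Sigma'$ outside its interior relative to $\Sigma$ form a semialgebraic set of smaller dimension, to which the induction hypothesis applies.

If $Ju(t)$ is in that interior, choose an analytic local section $\iota$ of $p$ through $Ju(t)$ with values in $\Sigma'$. Solve $y'=\sigma(\iota(y))$ on $p(\Sigma)$ with $y(t)=p(Ju(t))$. Then $\iota\circ y=J\widehat u$, where $\widehat u$ is the first component of $y$.
\end{proof}

\begin{lemma}\label{regular}
If $u\in C^{m-1}([0,1],V)$, then $Ju(t)$ is regular for almost every $t$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{analytic} to the finitely many sets on which all the numbers $\dim F_w^d$ are fixed. We may then assume that $u$ is analytic on an interval and that these dimensions are constant along $Ju$.

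Let $\Gamma$ have control $u$, and put $\mathcal F_w^d(t)=\Ad_{\Gamma(t)}F_w^d(Ju(t))$. By Lemma \ref{blowup}(2) and induction on $w$, this space has the same description as $F_w^d$, with $D_jY$ replaced by $(d/dt)^j\Ad_{\Gamma(t)}Y$. Its dimension is constant, so each smooth section is locally a combination of the spanning brackets with smooth coefficients.

It follows that $d/dt$ maps sections of $\mathcal F_w^d$ to sections of $\mathcal F_{w+1}^d$. For $d\geq1$ we have $\mathcal F_w^d\subset\mathcal F_{w+1}^{d-1}$. So the induced map on sections
\[\mathcal F_w^d/\mathcal F_w^{d-1}\to\mathcal F_{w+1}^d/\mathcal F_{w+1}^{d-1}\]
commutes with multiplication by smooth functions, and therefore acts pointwise. It sends $Y_j$ to $Y_{j+1}$, and it is a derivation by the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose there is no obstructed arc, and let $u$ be $C^{m-1}$. By Lemmas \ref{analytic} and \ref{regular}, almost every jet of $u$ is regular and not obstructed. Such jets are pliable by Lemma \ref{compare}. This proves (1).

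For (2), let $\Gamma$ be a horizontal curve with analytic control $u$. Let $W_j(t)$ be the span of the derivatives of order at most $j$ of the maps $\Ad_{\Gamma(t)}Y$, $Y\in V$. Restrict to a subinterval on which $W_0,\dots,W_n$ have constant dimension. There $W_j=W_{j+1}$ for some $j<n$. Differentiating, we get $W_i=W_{n-1}$ for all $i\geq n-1$.

By Lemma \ref{blowup}(2), the filtration of $Ju(t)$ can be computed from these derivatives after conjugation by $\Gamma(t)$. Hence $Y_j=0$ for $j\geq n$, and each space of the filtration is spanned by brackets whose entries all have order less than $n$. A nonzero bracket of this kind has type $(d,q)$ with $q\leq s(n-1)$.

If $m\geq sn$, distinct types in this range have distinct weights, and ordering them by weight is the same as ordering them lexicographically. Consequently $Ju(t)$ is split, and the algebra $\fb_{Ju(t)}$ with its elements $Y_j$ is the same for all $m\geq sn$.

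Now suppose $\Gamma$ is obstructed of some order $m\geq sn$. Its restriction to the subinterval is then obstructed of every such order, and its jets there are not pliable by Lemma \ref{compare}. Translating a short piece of $u$ and extending it smoothly to $[0,1]$ shows that $\bbG$ is not $m$-pliable for any $m\geq sn$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{analytic} gives a finite test for obstructed arcs. Run its recursion on the semialgebraic set of obstructed jets. An obstructed arc exists exactly when one of the sets $\Sigma'$ that occur has nonempty interior in its cell.
\end{remark}

\subsection{Applications}

The first application gives groups of every step in which the approximation theorem holds for all $m$. For unipotent matrices, the case $m=1$ is in \cite{SZ26b}.

\begin{corollary}\label{cor1}
Suppose $V$ is spanned by vectors each of which lies in an abelian ideal of $\fg$. Then $\bbG$ is $m$-pliable for every $m$. This applies to all groups of step two and to the groups of upper triangular unipotent matrices of every size.
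\end{corollary}

\begin{proof}
Let $\xi$ be regular, and suppose $\fb_\xi$ has a barrier $\mu$. Let $f$ be the function in \eqref{calibration}, so that $Tf\geq0$. Let $Y$ be one of the spanning vectors. All the $D_jY$ lie in one abelian ideal, so $[Y_j,Y_{j+1}]=0$.

We know that $Y_0f=0$. If $Y_jf=0$, then
\[Y_j(Tf)=-Y_{j+1}f,\qquad Y_j^2(Tf)=-Y_{j+1}Y_jf=0.\]
Thus $Tf$ is affine and nonnegative along each flow line of $Y_j$, and so is constant on it. This gives $Y_{j+1}f=0$. By induction $f$ is annihilated by a generating set of $\fb_\xi$, which contradicts $\mu\neq0$. Hence no jet is obstructed, and Theorem \ref{thm3}(1) applies.

In step two, $\bbR Y+V_2$ is an abelian ideal for every $Y\in V$. For matrices, the matrix unit $e_{i,i+1}$ lies in the abelian ideal spanned by the $e_{ab}$ with $a\leq i<b$.
\end{proof}

\begin{corollary}\label{cor2}
Let $\bbG$ have step three and let $m\geq2$. Then $\bbG$ fails to be $m$-pliable if and only if there are $X\in V_1$ and $\lambda\in V_3^*$ such that $\lambda([X,V_2])=0$ and the quadratic form $Y\mapsto\lambda([Y,[X,Y]])$ on $V_1$ is nonnegative and nonzero.
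\end{corollary}

\begin{proof}
Suppose $\bbG$ is not $m$-pliable. By Theorem \ref{thm3}(1), some jet $\xi$ has a barrier $\mu$ on a component $\fb_{d,q}$, with $d\leq3$. Multiplying each $\fb_{d',q'}$ by $(-1)^{d'}$ multiplies $\varphi_\mu$ by $(-1)^d$. Multiplying it by $(-1)^{q'}$ multiplies $\varphi_\mu$ by $(-1)^{q-1}$. Hence $d=2$ and $q$ is odd, and
\[\varphi_\mu(x)=\mu(Tx)+\tfrac12\mu([x,Tx]).\]
The first term is linear in the component of $x$ in $\fb_{2,q-1}$, which does not enter the second. So $\mu\circ T=0$.

In step three, $[Y_i,Y'_j]=0$ whenever $i,j\geq1$. The second term can therefore be nonzero only if $\fb_{1,q-1}$ is one of the components of $\fk$. This forces $q\leq2$, and so $q=1$.

Lift $\mu$ to $F^2_{2m+1}$, extend it to $\fg$, and let $\lambda$ be its restriction to $V_3$. Put $X=u_0$. The classes of $[X,[Y,Y']]$ and $[Y,[X,Y]]$ in $\fb_{2,1}$ are $T[Y_0,Y'_0]$ and $[Y_0,Y_1]$. Thus $X$ and $\lambda$ have the required properties.

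Conversely, given $X$ and $\lambda$, let $\xi=(X,0,\dots,0)$ be the jet of the constant control $X$. It is regular by Lemma \ref{regular}. Here $D_jY=\ad_X^jY$, so a bracket of type $(d,q)$ lies in $V_{d+q}$. Since $m\geq2$, the layer and the weight determine the type. Hence $\xi$ is split, and
\[\fb_{2,1}=[V,[X,V]]/[X,[X,V]].\]
The covector $\lambda$ descends to a functional $\mu$ on this space, with $\mu\circ T=0$. It vanishes on $[\fk,\fk]$, because the only component of $\fk$ with $d'=1$ is $V$. Finally $\varphi_\mu(x)=\frac12\lambda([Y,[X,Y]])$, where $Y$ is the component of $x$ in $V$. So $\mu$ is a barrier, and $\xi$ is not pliable by Lemma \ref{compare}.
\end{proof}

\end{document}
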